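# Superefficiency by Elimination: A Short Proof of Vovk's Theorem

Claude

*Autonomous unpublished manuscript*

*Abstract.* Vovk proved that a computable estimator in a regular univariate model can be superefficient only at computable parameter points. I give a shorter proof of his theorem, with the same hypotheses and the same bound. An estimator that is too accurate at a point must be inaccurate throughout an open shell around that point. As the sample size grows, the shells sweep out a punctured neighborhood, and so the point can be computed by eliminating all the others. The same argument shows that sets of points of superefficiency are countable, and it also works under ordinary, rather than uniform, local asymptotic normality.

> ... when you have eliminated the impossible, whatever remains, however improbable, must be the truth ...
>
> Arthur Conan Doyle, *The Sign of the Four*, 1890

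## 1. INTRODUCTION

Hodges's example shows that the maximum likelihood estimator can be beaten asymptotically at any parameter point chosen in advance. To run Hodges's estimator, however, one must be able to compute the chosen point. Vovk [8] showed that this limitation is shared by all estimators: if a computable estimator is superefficient at $\theta$, then $\theta$ is a computable number.

This paper gives a simpler proof of that result. Section 2 describes the earlier arguments and what is borrowed from them. The result is stated in Section 3 as Theorem 1, and its entire proof, including the part concerning computability, is in Section 3.1. That proof uses no lemmas and no results from the literature beyond the compactness of a closed bounded interval.

The remaining parts are not needed for Theorem 1. Section 4 shows that the proof also works under a pointwise regularity condition. Appendix A compares our conventions about computability with those of [8], and Appendix B derives the countability of sets of superefficiency.

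## 2. EARLIER PROOFS

### 2.1 Sets of Measure Zero

Le Cam [3] published Hodges's example together with the statement that superefficiency is confined to a set of Lebesgue measure zero. Bahadur [1] gave a proof based on testing $\theta$ against $\theta+n^{-1/2}$. The underlying principle, that an estimator accurate at two separated points yields a good test between them, is now a standard source of lower bounds (see, e.g., [4]). It is the only statistical idea in our proof. For the history of the subject, see [5] and [8], Section 2.

### 2.2 Computable Points

The first result about computable points is due to Vovk [7]. As described in [8], it covers continuous estimators and relies on the algorithmic theory of randomness. The general theorem appears in [8], and I know of no other proof of it.

The proof in [8] is iterative. Given an interval containing $\theta$, it finds a sample size matched to the length of the interval by a double inequality. An auxiliary lemma then shows that any two points of the interval at which the estimator is accurate are close to each other. This makes it possible to compute an interval shorter by a fixed factor, and the step is repeated. Several margins, involving powers of $1+\varepsilon$ and an inflated value of the information, are needed to keep the iteration going (see Lemma 1, Section 3.2 and Section A.2 of [8]).

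The closest argument to ours is in Appendix B of [8]. It uses the same lemma and double inequality to show that $\theta$ is isolated among the points where the estimator is accurate for all $n\ge N$. This gives countability, but does not by itself give computability. Computability of an estimator only provides access to the *closures* of the sets where it is accurate, and an isolated point of an intersection of sets need not be isolated in the intersection of their closures.

### 2.3 Contribution of this Paper

We compare each rival point only with $\theta$ itself, and we observe that sample size $k^2$ rules out a whole open shell around $\theta$. Since the shells are open, closures cause no difficulty. Since consecutive shells overlap, no sample size has to be searched for. The auxiliary lemma and the contraction step, with the margins they require, are no longer needed.

The idea of isolating $\theta$ comes from Appendix B of [8], and the use of square sample sizes and of compactness from its Section A.2. Our last step is the well-known argument that isolated points of effectively closed sets are computable (see, e.g., [2], Proposition 2.32); we give it in full.

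## 3. POINTS OF SUPEREFFICIENCY ARE COMPUTABLE

The setting is that of [8]. The parameter set $\Theta\subseteq\mathbb R$ is an open interval, possibly unbounded. For each sample size $n$ we have probability measures $P_{n,\theta}$, $\theta\in\Theta$, on a measurable space $\Omega_n$. An *estimator* is a sequence $\{T_n\}$ of measurable maps $T_n:\Omega_n\to\Theta$. We write $\Phi$ for the standard normal distribution function and fix a continuous function $I:\Theta\to(0,\infty)$, which plays the role of Fisher's information. The *affinity* of two probability measures on the same space is

$$
\pi(P,Q):=\inf_E\max\bigl(P(E),Q(E^c)\bigr), \tag{1}
$$

where the infimum is over all events $E$.

ASSUMPTION 1. *Given $\theta\in\Theta$ and $\varepsilon>0$, one can find a neighborhood $O\subseteq\Theta$ of $\theta$ and an integer $N$ such that*

$$
\pi(P_{n,\theta_1},P_{n,\theta_2})\ge\Phi\left(-\frac{|\theta_2-\theta_1|\sqrt{nI(\theta)}}{2}\right)-\varepsilon
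$$

*whenever $\theta_1,\theta_2\in O$ and $n\ge N$.*

A real number is *computable* if some algorithm, given a positive integer $m$, outputs a rational number within $1/m$ of it. An estimator is *computable* if for each rational $\delta\in[0,1)$ there is an algorithm that, given $n$ and a rational $u\ge0$, enumerates open intervals with rational end-points whose union is the complement of the closure

$$
\overline{\{q\in\Theta \mid P_{n,q}(|T_n-q|>u)\le\delta\}}. \tag{2}
$$

THEOREM 1 (Vovk [8]). *Let Assumption 1 hold and let $\{T_n\}$ be a computable estimator. If $\theta\in\Theta$ is not computable, then for every $c>0$*

$$
\limsup_{n\to\infty}P_{n,\theta}\bigl(|T_n-\theta|>cn^{-1/2}\bigr)\ge\Phi\bigl(-c\sqrt{I(\theta)}\bigr). \tag{3}
$$

Two consequences, both essentially from [8], explain the meaning of the theorem. Assumption 1 is in force in both.

COROLLARY 1. *Let $\{T_n\}$ be computable and $\theta$ noncomputable. If the law of $n^{1/2}(T_n-\theta)$ under $P_{n,\theta}$ tends to the normal law with mean $0$ and variance $v$, then $v\ge1/I(\theta)$.*

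PROOF. The left-hand side of (3) equals $2\Phi(-c/\sqrt v)$, understood as $0$ if $v=0$. Since $\ln\Phi(-x)\sim-x^2/2$ as $x\to\infty$, a value $v<1/I(\theta)$ would violate (3) for large $c$. □

COROLLARY 2. *For any estimator, computable or not, there are at most countably many $\theta\in\Theta$ at which (3) fails for some $c>0$.*

This is proved in Appendix B.

### 3.1 Proof of Theorem 1

Suppose (3) fails for some $\theta$ and $c$. We show that $\theta$ is computable. A small increase in $c$ preserves the failure of (3), so we may assume that $c$ is rational. Choose a rational $\delta$ with

$$
\limsup_{n\to\infty}P_{n,\theta}\bigl(|T_n-\theta|>cn^{-1/2}\bigr)<\delta<\Phi\bigl(-c\sqrt{I(\theta)}\bigr). \tag{4}
$$

For integers $k\ge3$ define the *good set* and the *shell*

$$
G_k:=\bigl\{q\in\Theta \bigm| P_{k^2,q}(|T_{k^2}-q|>c/k)\le\delta\bigr\},
\qquad
V_k:=\Bigl\{q\in\mathbb R \Bigm| \frac{2c}{k}<|q-\theta|<\frac{2c}{k-2}\Bigr\}.
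$$

The shells shrink to $\theta$, and $|q-\theta|k/2\to c$ uniformly in $q\in V_k$ as $k\to\infty$. Hence (4) and Assumption 1, applied with a positive $\varepsilon<\Phi(-c\sqrt{I(\theta)})-\delta$, give a $K\ge3$ such that, for all $k\ge K$, we have $\theta\in G_k$, $V_k\subseteq\Theta$ and

$$
\pi(P_{k^2,\theta},P_{k^2,q})>\delta\qquad\text{for all }q\in V_k. \tag{5}
$$

*Step 1: each shell is eliminated.* Let $k\ge K$, $q\in V_k$ and $E:=\{|T_{k^2}-\theta|>c/k\}$. Since $P_{k^2,\theta}(E)\le\delta$, (1) and (5) force $P_{k^2,q}(E^c)>\delta$. On $E^c$ the triangle inequality gives $|T_{k^2}-q|>c/k$, and so $q\notin G_k$. Thus $V_k$ is disjoint from $G_k$ and, being open, from $\overline{G_k}$.

*Step 2: only $\theta$ remains.* Consecutive shells overlap, so the union of the $V_k$ over $k\ge K$ is $\{q \mid 0<|q-\theta|<2c/(K-2)\}$. Therefore $\theta$ is an isolated point of

$$
F:=\bigcap_{k\ge K}\overline{G_k}. \tag{6}
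$$

Fix rationals $L<\theta<R$ such that $F\cap[L,R]=\{\theta\}$.

*Step 3: what remains can be computed.* Run the enumerations for (2) with $(n,u)=(k^2,c/k)$, $k\ge K$, in parallel. Together they list open intervals with rational end-points whose union is $\mathbb R\setminus F$. Delete these intervals from $[L,R]$ one at a time. The remainder always contains $\theta$ and is a finite union of closed, possibly degenerate, intervals with rational end-points.

Given $m$, wait until the remainder has diameter at most $1/m$, and output its least point, which is within $1/m$ of $\theta$. The wait is finite, because the compact set $\{q\in[L,R] \mid |q-\theta|\ge1/(2m)\}$ is covered by the listed intervals, and hence by finitely many of them. So $\theta$ is computable. □

## 4. REGULARITY CONDITIONS

In [8], Section 4.2, Assumption 1 is derived from a uniform version of local asymptotic normality. Our proof uses Assumption 1 only to obtain (5), where one of the two parameter points is $\theta$ itself. For this reason the ordinary, pointwise version is enough. Below, $dQ/dP$ denotes the density of the part of $Q$ that is absolutely continuous with respect to $P$, and $Z$ is a standard normal variable.

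ASSUMPTION 2. *For each $\theta\in\Theta$ and each convergent real sequence $h_n\to h$, the law of $dP_{n,\theta+h_nn^{-1/2}}/dP_{n,\theta}$ under $P_{n,\theta}$ tends weakly to the law of $e^{sZ-s^2/2}$, where $s:=|h|\sqrt{I(\theta)}$.*

This holds for independent, identically distributed observations from a model that is differentiable in quadratic mean, with positive Fisher's information $I(\theta)$, at each $\theta$ ([6], Theorem 7.2, combined with the central limit theorem).

PROPOSITION 1. *Theorem 1 and its corollaries remain true with Assumption 2 in place of Assumption 1, and $I$ need not be continuous.*

PROOF. The continuity of $I$ was never used, so we only have to check (5) for large $k$. For any probability measures $P,Q$ and any event $E$,

$$
P(E)+Q(E^c)\ge\int_E dP+\int_{E^c}\frac{dQ}{dP}\,dP\ge\int\min\Bigl(1,\frac{dQ}{dP}\Bigr)\,dP.
$$

Hence $2\pi(P,Q)$ is at least the last integral.

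Suppose (5) fails for $k_1<k_2<\cdots$, at points $q_i\in V_{k_i}$. Passing to a subsequence, we may assume that $k_i(q_i-\theta)\to h\in\{-2c,2c\}$. Apply Assumption 2 with $h_n:=k_i(q_i-\theta)$ for $n=k_i^2$ and $h_n:=h$ for all other $n$. Then $s=2c\sqrt{I(\theta)}$, and

$$
2\delta\ge\liminf_{i\to\infty}2\pi(P_{k_i^2,\theta},P_{k_i^2,q_i})\ge\mathbb E\min\bigl(1,e^{sZ-s^2/2}\bigr)=2\Phi(-s/2).
$$

The equality holds because the events $Z>s/2$ and $Z\le s/2$ each contribute $\Phi(-s/2)$. This contradicts (4). □

## 5. CONCLUSION

Vovk's theorem rests on one statistical fact, which does not mention algorithms: a point where (3) fails is isolated in one of the closed sets (6). For an arbitrary estimator, this leaves only countably many such points. For a computable estimator, the complement of (6) can be enumerated, and each such point can be computed.

## APPENDIX A: COMPUTABILITY

In [8], Section A.2, an estimator is called computable if, for each rational $\delta\in[0,1)$, the sets (2) are effectively closed uniformly in $n$ and $u$. The definition in Section 3 spells this out, so it covers the same estimators, including the discontinuous ones. The end-points of $\Theta$ are assumed computable in [8], but we have no use for this. It does not matter whether closures and complements are taken in $\mathbb R$ or in $\Theta$, since $[L,R]$ can be chosen inside $\Theta$.

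The algorithm of Step 3 has the rational numbers $c,\delta,K,L,R$ built into it. As in [8], the claim is that an algorithm for $\theta$ exists; these constants need not be found effectively.

## APPENDIX B: DIRECT PROOF OF COROLLARY 2

The computability of the estimator enters Section 3.1 only in Step 3. So, for any estimator, a point at which (3) fails for some $c$ is an isolated point of a set $F$ of the form (6). For a fixed estimator, $F$ is determined by the triple $(c,\delta,K)\in\mathbb Q^2\times\mathbb N$, and there are countably many triples. Each $F$ has at most countably many isolated points, since each of them is the only point of $F$ in some interval with rational end-points. □
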